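# Period p-tuplings in coupled maps beyond the reduced renormalization operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the full period $p$-tupling renormalization transformation of symmetrically coupled analytic maps, for every primary period $p$-tupling sequence. The ends of the critical line segments have so far been described by a reduced operator. It keeps only the terms linear in the asynchronous coordinate $Y$ and has the single relevant coupling eigenvalue $p$. For two coupled maps we prove that the relevant coupling eigenvalues of the full operator are all the numbers $p/\alpha^{2k}$ $(k\ge0)$ and $\delta/\alpha^{2k}$ $(k\ge1)$ that exceed one. Their number is unbounded as the sequence varies. For infinitely many sequences, a typical critical map at such an end is attracted to no fixed map of the usual transformation. With a different rescaling of $Y$, we prove exponential convergence for every sequence. When $\delta>\max(|\alpha|,p)$, as for doubling, tripling and quadrupling, the new orbital scaling factor is $\sqrt\delta$ and the fixed map is given explicitly. The results extend to $N\ge3$ globally coupled maps.

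## I. INTRODUCTION

Each primary MSS (Metropolis–Stein–Stein) pattern $W$ of period $p$ generates a period $p$-tupling sequence $W^{*n}$ in one-dimensional (1D) maps with a quadratic maximum [1,2]. The sequence has a parameter scaling factor $\delta$ and an orbital scaling factor $\alpha$, both depending on $W$. In one dimension, the renormalization theory behind these numbers has been proved completely [3–6].

For symmetrically coupled maps, the coupling eigenvalues (CE's) $\alpha$ and $2$ of period doubling at zero coupling were found in Ref. [7]. Kim and Kook [8] found critical line segments at nonzero coupling. They studied them with a reduced renormalization operator, which acts on the linearization of the map along the symmetry line.

Kim [9] extended this analysis to all $p$. He obtained three fixed points of the reduced operator for even $p$ and five for odd $p$, together with their relevant CE's. That work does not determine the nonlinear part of the fixed maps at nonzero coupling. It also assumes that a critical map is attracted to a fixed map when both coordinates are rescaled by $\alpha$.

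Rigorous results in two dimensions concern other situations, such as strong transverse contraction [10,11] and the C-type two-cycle [12]. We know of none for the ends of the critical segments, where the transverse direction is neutral. Here we treat these ends with the full operator.

In Sec. II we consider two coupled maps and obtain three results.

1. We find all relevant CE's of the full operator at five fixed maps lying over the five reduced fixed points (Theorem 1). Three of the five lists in Ref. [9] are complete. The other two omit CE's, in numbers that are unbounded as $W$ varies.
2. For every $W$ we prove that the renormalized maps at an end converge when $Y$ is rescaled by $\max(\delta,|\alpha|,p)^{1/2}$ (Theorem 2). No weak-coupling assumption is made.
3. We show that the assumption of Ref. [9] holds at all regular ends, as defined in Sec. II A, if and only if $\alpha^2\ge\max(\delta,p)$ (Theorem 3). This inequality fails for infinitely many $W$.

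In Sec. III we apply the results to linearly and dissipatively coupled quadratic maps. Section IV treats $N\ge3$ globally coupled maps, which can have more relevant CE's than two coupled maps. Section V is a summary.

## II. RENORMALIZATION ANALYSIS OF TWO COUPLED MAPS

After fixing the setting, we reduce the linearized problem to two operators on functions of one variable. They give the CE's, and they identify the rescaling for which the nonlinear problem converges.

### A. Stability of the synchronous attractor

Consider the real-analytic map

$$T:(x,y)\mapsto\big(f(x)+g(x,y),\ f(y)+g(y,x)\big),\qquad g(x,x)=0. \tag{2.1}$$

Put $X=(x+y)/2$, $Y=(x-y)/2$ and $s=Y^2$. The exchange symmetry gives

$$T(X,Y)=\big(P(X,s),\ YQ(X,s)\big),\qquad P=f+sP_1+\cdots,\quad Q=H+sQ_1+\cdots. \tag{2.2}$$

Here $H=f'-2G$, and $G(x)=\partial_yg(x,x)$ is the reduced coupling function of Refs. [8,9]. Conversely, every map (2.2) is of the form (2.1).

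We let $f$ depend analytically on a nonlinearity parameter $A$, and $g$ on $A$ and a coupling parameter $c$. Fix a primary pattern $W$ of period $p$. At $A=A_\infty$ we assume that $f=f_\infty$ is an even real quadratic-like map, with maximum $f_\infty(0)=1$, that is infinitely renormalizable with pattern $W$. The standard example is $1-A_\infty x^2$. We write $I=[-1,1]$, and $f^i$ denotes the $i$th iterate.

The closure $K$ of the critical orbit of $f_\infty$ is a Cantor set with a unique invariant probability measure $\mu$. The asynchronous Lyapunov exponent is

$$\sigma_1=\int\ln|H|\,d\mu. \tag{2.3}$$

We call $(A_\infty,c)$ an *interior point* if $\sigma_1<0$. We call it a *regular end* if $\sigma_1=0$ and $H$ has no zero on $K$. Regular ends exist for every $W$ (Sec. III). The zero-coupling point is not one of them, because $f'(0)=0$.

Define

$$\mathcal N_\beta T=BT^pB^{-1},\qquad B(X,Y)=(\alpha X,\beta Y). \tag{2.4}$$

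The transformation of Ref. [9] is $\mathcal N_\alpha$. The reduced operator is the induced action on $(f,H)$, which does not depend on $\beta$. It therefore cannot determine the scaling factor of $Y$.

### B. Two linear operators

We use the following published results.

**(F1)** [3] There is an even analytic unimodal map $f_*:I\to I$ with pattern $W$ such that $f_*(0)=1$ and $f_*(x)=\alpha f_*^p(x/\alpha)$. The function $\chi(x)=f_*'(x)/x$ has no zero on $I$. The intervals $\Delta_{i,n}=f_*^i(\alpha^{-n}I)$, $0\le i<p^n$, are disjoint, and their total length tends to zero. The maps $f_*^{i-1}:\Delta_{1,n}\to\Delta_{i,n}$ have uniformly bounded distortion.

**(F2)** ([5] and Theorem 2.4 of [6]) Consider even maps that equal $1$ at $0$ and are holomorphic on a suitable neighborhood $\Omega_\rho=\{x:\operatorname{dist}(x,I)<\rho\}$, continuously up to the boundary. An iterate of the 1D renormalization operator is analytic near $f_*$ in this space and has compact derivative. One eigenvalue is simple and equals the corresponding power of $\delta>1$. The rest of the spectrum lies in the open unit disk.

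**(F3)** [4,5] The renormalizations of $f_\infty$ converge to $f_*$ exponentially fast on a complex neighborhood of $I$. The family $1-Ax^2$ crosses the stable manifold of $f_*$ transversally.

**(F4)** [3,13] The fixed functions $f_*$ of all patterns have nonpositive Schwarzian derivative and lie in one compact family of quadratic-like maps.

By (F3), the limit $\xi=\lim[\alpha^nf_\infty^{p^n}(0)]^{-1}$ exists, and

$$f_n(x)=\xi\alpha^nf_\infty^{p^n}\big(x/(\xi\alpha^n)\big)\longrightarrow f_*(x) \tag{2.5}$$

exponentially fast. Rescaling by $\xi\alpha^n$ is thus asymptotically the same as imposing $f_n(0)=1$ at each step, as in Ref. [9]. We denote by $K_n$ and $\mu_n$ the Cantor set and the measure of $f_n$.

By (F1), the derivative of $f_*^i(\alpha^{-n}x)$ on $I$ is at most $C|\Delta_{i,n}|$. We may therefore fix a large even $m$, divisible by the order of the iterate in (F2), and then a small $\rho$, so that

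$$\sum_{i=0}^{q-1}\sup_D|\psi_i'|<\tfrac12,\qquad \psi_i(x)=f_*^i(\alpha^{-m}x),\quad q=p^m,\quad D=\Omega_\rho. \tag{2.6}$$

We also take $\rho$ so small that $\chi\ne0$ and (2.5) hold near $\bar D$. Each $\psi_i$ at least halves the distance to $I$. Let $\mathcal A$ be the space of functions holomorphic on $D$ and continuous on $\bar D$, with the sup norm.

For functions holomorphic near $I$, define

$$\begin{aligned}\mathcal Lh(x)&=\alpha\sum_{i=0}^{p-1}(f_*^{p-1-i})'\big(f_*^{i+1}(x/\alpha)\big)\,h\big(f_*^i(x/\alpha)\big),\\ \mathcal Sh(x)&=\sum_{i=0}^{p-1}h\big(f_*^i(x/\alpha)\big).\end{aligned} \tag{2.7}$$

Their $m$th powers are given by the same formulas with $q$ and $\alpha^m$ in place of $p$ and $\alpha$. By (2.6) these powers are compact on $\mathcal A$, and every eigenfunction with nonzero eigenvalue extends to an element of $\mathcal A$.

**Lemma 1.** *The spectral subspace of $\mathcal S^m$ for eigenvalues of modulus at least one consists of the constants, and $\mathcal S1=p$. The corresponding subspace of $\mathcal L^m$ is spanned by three eigenfunctions of $\mathcal L$. These are an even function $h_*$, the function $1-f_*'$, and the function $f_*-xf_*'$, with eigenvalues $\delta$, $\alpha$ and $1$.*

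*Proof.* By (2.6), $\sup_D|(\mathcal S^mh)'|\le\frac12\sup_D|h'|$. Hence $\mathcal S^m$ has spectral radius at most $\frac12$ modulo constants.

The operator $\mathcal L$ is the derivative of $f\mapsto\alpha f^p(\cdot/\alpha)$. Conjugating $f_*$ by translations and dilations gives the last two eigenfunctions.

Even functions form an invariant subspace. On its quotient by $f_*-xf_*'$, the operator $\mathcal L^m$ is a power of the derivative in (F2). Decreasing $\rho$ does not change the nonzero spectrum or its multiplicities, because the operator is compact on both spaces and polynomials are dense in both. This quotient therefore contributes only $\delta^m$.

The terms with $i\ge1$ in (2.7) are even for any $h$. Differentiating the fixed-point equation gives

$$(f_*^{p-1})'\big(f_*(x/\alpha)\big)=\alpha\,\chi(x)/\chi(x/\alpha). \tag{2.8}$$

So, modulo even functions, $\mathcal L$ is conjugate to $h\mapsto\alpha^2h(\cdot/\alpha)$ on odd functions. Its eigenvalues are $\alpha,\alpha^{-1},\alpha^{-3},\dots$, all simple. ∎

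### C. Fixed maps and coupling eigenvalues

The five maps in Table I are fixed by $\mathcal N_\alpha$, and they reduce to the five fixed points of Ref. [9]. We denote the third and fourth by $T_+$ and $T_-$.

A CE of the full operator is an eigenvalue of its linearization on symmetric perturbations that are holomorphic near $I\times\{0\}$ and vanish on $Y=0$. It is relevant if its modulus exceeds one.

**TABLE I.** Relevant CE's for two coupled maps. In the last column only numbers of modulus greater than one are retained.

| Fixed map | $p$ | $G^*$ | Reduced operator [9] | Full operator |
|---|---|---|---|---|
| $(x,y)\mapsto(f_*(x),f_*(y))$ | all | $0$ | $\alpha,\ p$ | $\alpha,\ p$ |
| $(X,Y)\mapsto(f_*(X),0)$ | all | $\frac12f_*'$ | none | none |
| $(X,Y)\mapsto(f_*(X),Y)$ | all | $\frac12(f_*'-1)$ | $p$ | $p;\ p\alpha^{-2k},\ \delta\alpha^{-2k}\ (k\ge1)$ |
| $(X,Y)\mapsto(f_*(X),-Y)$ | odd | $\frac12(f_*'+1)$ | $p$ | $p;\ p\alpha^{-2k},\ \delta\alpha^{-2k}\ (k\ge1)$ |
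| $(x,y)\mapsto(f_*(y),f_*(x))$ | odd | $f_*'$ | $\alpha,\ p$ | $\alpha,\ p$ |

**Theorem 1.**

*(a) For every $W$, Table I lists all relevant CE's of the full operator. At $T_\pm$ their number, with multiplicity, is*

$$\Big\lceil\frac{\ln p}{2\ln|\alpha|}\Big\rceil+\Big\lceil\frac{\ln\delta}{2\ln|\alpha|}\Big\rceil-1. \tag{2.9}$$

*(b) For the infinitely many primary patterns $W_k=(RLR)^kR$ with $p=3k+2$ prime, $|\alpha|$ is bounded independently of $k$. Hence (2.9) is at least a constant times $\ln p$ along this family.*

*Proof of (a).* Perturb $T_\pm$ to $P=f_*+\sum_{k\ge1}s^kP_k$ and $Q=\pm(1+\sum_{k\ge0}s^k\phi_k)$. The unperturbed map conserves $s$. The linearization of $\mathcal N_\beta$ is therefore

$$P_k\mapsto\beta^{-2k}\mathcal LP_k,\qquad\phi_k\mapsto\beta^{-2k}\mathcal S\phi_k. \tag{2.10}$$

With $\beta=\alpha$, Lemma 1 gives the third and fourth rows and the count (2.9).

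In the second row, $Y$ vanishes after one step, so perturbations of $Q$ are annihilated. By (2.8), a perturbation $\chi(X)h(X,s)$ of $P$ with $h(X,0)=0$ goes to $\alpha^2\chi(X)h(X/\alpha,s/\alpha^2)$. The eigenvalues are $\alpha^{2-j-2k}$ with $j\ge0$ and $k\ge1$, and none is relevant.

For the first row, let $(y-x)^kh(x)$, $k\ge1$, be the leading term of an eigenperturbation of $g$ with eigenvalue $\nu$. With $\eta_i(x)=f_*^i(x/\alpha)$,

$$\nu h=\alpha\sum_{i=0}^{p-1}(f_*^{p-1-i})'(\eta_{i+1})\,(\eta_i')^k\,h\circ\eta_i.$$

If $h(0)\ne0$, evaluation at $0$ gives $\nu=\alpha^{2-k}$. Otherwise $h=f_*'\tilde h$, and the chain rule gives $\nu\tilde h=\sum_i(\eta_i')^{k-1}\tilde h\circ\eta_i$. For $k=1$ this is the eigenvalue equation of $\mathcal S$. For $k\ge2$, (2.6) gives $|\nu|^m<\frac12$.

Thus only $\alpha$ and $p$ can be relevant. Both are eigenvalues of the quotient by the multiples of $(y-x)^2$, which is the reduced operator [9]. Since a power of the linearization is compact on functions holomorphic on $D\times D$, both are eigenvalues of the full operator as well.

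Finally, the exchange $\Sigma(x,y)=(y,x)$ satisfies $\mathcal N_\alpha(\Sigma T)=\Sigma\,\mathcal N_\alpha T$ for odd $p$. This gives the fifth row.

*Proof of (b).* These patterns approach the period-three window from its intermittent side. Bounded geometry near saddle-node bifurcations is a known phenomenon [14], and we give a direct proof of the bound we need.

Every proper shift of $W_kC$ begins with $L$, $C$ or $RR$, or equals $(RLR)^jRC$ with $j<k$. In the last two cases it first differs from $W_kC$ after an odd number of $R$'s, at a place where $W_kC$ has an $L$. So $W_kC$ is shift-maximal, and hence admissible [1]. It is primary because $p$ is prime.

Let $k\ge3$, $F=f_*^3$ and $y_j=F^j(0)$. The pattern says that $y_j>0$ for $1\le j\le k$, and that $f_*(y_j)>0>f_*^2(y_j)$ for $j<k$. Hence $F'>0$ on $(0,y_j]$ for $j<k$, and by induction $0<y_1<\dots<y_k$.

Thus $F^{k-2}$ is a diffeomorphism of $[y_1,y_2]$ into $I$ with nonpositive Schwarzian derivative. Its derivative attains its minimum at an endpoint, and this minimum is at most $2/(y_2-y_1)$. By (2.8) and the chain rule,

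$$\alpha=(f_*^2)'(1)\,(F^{k-1})'(y_1)\,(f_*^2)'(y_k),$$

$$(F^{k-1})'(y_1)=(F^{k-2})'(y_1)F'(y_{k-1})=(F^{k-2})'(y_2)F'(y_1).$$

Consequently $|\alpha|\le2M^7/(y_2-y_1)$, where $M$ is the uniform bound on $|f_*'|$ supplied by (F4).

Suppose that $y_2-y_1=F(y_1)-F(0)$ tends to zero along a subsequence. By (F4) we may assume that $F$ converges near $I$ to a nonconstant analytic map $\hat F$. Since $F$ is monotone on $[0,y_1]$, this forces $y_1\to0$. Then $\hat F(0)=\hat F'(0)=0$.

For large $k$, the map $F$ therefore contracts a fixed interval around $0$ into itself, and the critical orbit converges to a cycle. This is impossible, because its closure is a Cantor set. ∎

The additional CE's do not come from a poor choice of fixed map. If another analytic fixed map had the same $(f_*,G^*)$ as $T_\pm$, the lowest-order term of the difference would be an eigenvector of (2.10) with eigenvalue one. So $T_\pm$ is the only choice unless $\alpha^{2k}\in\{\delta,p\}$ for some $k$.

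### D. Convergence at the regular ends

Equation (2.10) suggests the value of $\beta$ that makes the leading nonlinear term marginal. Put

$$\theta=\max(\delta,|\alpha|,p).$$

The pairs $(h_*,0)$, $(1-f_*',0)$ and $(0,1)$ are eigenvectors of $\mathcal L\oplus\mathcal S$ with eigenvalues $\delta$, $\alpha$ and $p$. Let $E$ be the span of those whose eigenvalue has modulus $\theta$. At a regular end $(A_\infty,c^*)$, define

$$T_n^{u,v}=B_n\,\big(T_{A_\infty+u\theta^{-n},\ c^*+vp^{-n}}\big)^{p^n}B_n^{-1},\qquad B_n(X,Y)=(\xi\alpha^nX,\ \theta^{n/2}Y). \tag{2.11}$$

**Theorem 2.** *Let $W$ be any primary pattern and $(A_\infty,c^*)$ any regular end.*

*(a) The maps $T_n^{u,v}$ converge exponentially fast, uniformly for $(X,Y,u,v)$ in a complex neighborhood of $I\times\{(0,0,0)\}$. At $u=v=0$ the limit is a fixed map of $\mathcal N_{\sqrt\theta}$. (If $\theta=|\alpha|$, even and odd $n$ are taken separately, and the limits are fixed by $\mathcal N_{\sqrt\theta}^2$.)*

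*(b) This fixed map has $P=f_*+sP_1^*+\cdots$ and $Q=\varepsilon(1+s\phi_1^*+\cdots)$, where $\varepsilon=\pm1$, and $\varepsilon=1$ for even $p$. It is determined by $\varepsilon$ and by $\ell(T)=(P_1^*,\phi_1^*)\in E$. For given $f_\infty$ and $H$, $\ell$ is a linear map of the coefficients $(P_1,Q_1)$ onto $E$.*

*(c) If $\delta>\max(|\alpha|,p)$, the limit of (2.11) is*

$$(X,Y)\mapsto\big(U(X,\kappa Y^2,au,bv),\ \varepsilon e^{bv}Y\big). \tag{2.12}$$

*Here $\kappa$, $a$ and $b=\partial\sigma_1/\partial c$ are constants, and $U$ depends only on $W$. Moreover $U(X,s,u,0)=\Phi_{s+u}(X)$, where*

$$\Phi_{\delta t}(x)=\alpha\Phi_t^p(x/\alpha),\qquad\Phi_t=f_*+th_*+O(t^2). \tag{2.13}$$

*In particular, the fixed map is*

$$T^*(X,Y)=\big(\Phi_{\kappa Y^2}(X),\ \varepsilon Y\big), \tag{2.14}$$

*and its only relevant CE for $\mathcal N_{\sqrt\delta}$ is $p$.*

The family $\Phi_t$ is the standard parametrization of the unstable manifold of $f_*$ [15]. So in (2.14) the squared asynchronous amplitude acts as a shift of the nonlinearity parameter. By (b), $\kappa\ne0$ outside a hyperplane of couplings, and a change of the unit of $Y$ then makes $\kappa=\pm1$.

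The proof uses a lemma on iteration with marginal directions.

**Lemma 2.** *Let $\mathcal F(r,z)$ be a bounded holomorphic map, defined near $(0,0)$ in a product of Banach spaces, with values in the second factor and with $\mathcal F(r,0)=0$. Let $L=D_z\mathcal F(0,0)$. Assume that $L^j\to\Pi$ exponentially fast in operator norm, and that $\Pi\mathcal F(0,z)=\Pi z$.*

*If the $r_j$ are small and decay exponentially, and $z_0$ is small enough, then $z_{j+1}=\mathcal F(r_j,z_j)$ satisfies $\|z_j\|\le C\|z_0\|$. It converges exponentially fast to a fixed point of $\mathcal F(0,\cdot)$. A small fixed point $z$ is determined by $\Pi z$.*

*Proof.* The operator $\Pi$ is a projection with $L\Pi=\Pi L=\Pi$, and $L$ has spectral radius less than one on $\ker\Pi$. Choose an equivalent norm with $\|z\|=\max(\|\Pi z\|,\|z-\Pi z\|)$ in which $L$ contracts $\ker\Pi$. On a small ball there is then $\tau<1$ such that

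$$\|(1-\Pi)[\mathcal F(0,z)-\mathcal F(0,z')]\|\le\tau\|z-z'\|. \tag{2.15}$$

This proves the uniqueness statement and shows that $\|\mathcal F(0,z)\|\le\|z\|$.

Cauchy estimates give $\|\mathcal F(r,z)-\mathcal F(0,z)\|\le C\|r\|\|z\|$. Therefore $\|z_j\|\le\|z_0\|\prod_i(1+C\|r_i\|)$, and the orbit stays in the ball.

Put $d_j=\|z_{j+1}-z_j\|$. Estimating the two components separately gives $d_j\le\tau d_{j-1}+C(\|r_j\|+\|r_{j-1}\|)$. Hence $d_j$ decays exponentially. ∎

*Proof of Theorem 2.* Let $P_n$ and $Q_n$ be the components of (2.11), as functions of $X$ and $w=(s,u,v)$. At $w=0$ they equal $f_n$ and a function $H_n$.

**Step 1: convergence at $w=0$.** Choose $n_0$ so large that, for $n\ge n_0$, the maps $\psi_{i,n}(x)=f_n^i(\alpha^{-m}x)$ satisfy (2.6) and send $D$ into $\Omega_{3\rho/4}$.

For $i<q^j$, expand $i$ in base $q$. This writes $f_{n_0}^i(\alpha^{-jm}x)$ as a composition of $j$ such maps. Its image of $\bar D$ therefore has diameter at most $2^{-j}\operatorname{diam}D$, and contains a point of $K_{n_0}$.

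The functions $P_{n_0}$ and $Q_{n_0}$ are holomorphic near $K_{n_0}\times\{0\}$, and $Q_{n_0}\ne0$ there. It follows that, for $n=n_0+jm$ with $j$ large, $P_n$ and $Q_n$ are holomorphic near $\bar D\times\{0\}$ and $Q_n\neq0$ there.

Write $Q_n=\varepsilon e^{\phi_n}$, with $\phi_n$ real for real arguments. Each renormalization raises the sign to the $p$th power. So $\varepsilon$ is eventually constant, and equals $1$ for even $p$.

At $w=0$ we have $\phi_{n+m}=\sum_i\phi_n\circ\psi_{i,n}$. Thus $\sup_D|\phi_n'|$ is at least halved every $m$ steps. Also

$$\int\phi_n\,d\mu_n=p^n\sigma_1=0,$$

so $\sup_D|\phi_n|\le\operatorname{diam}D\cdot\sup_D|\phi_n'|$. Together with (2.5), this shows that

$$r=\big(f_n-f_*,\ \phi_n|_{w=0}\big)$$

decays exponentially in $\mathcal A^2$.

**Step 2: the operator.** On pairs $(P,\phi)$, $m$ renormalization steps act as follows. Put

$$X_0=\alpha^{-m}X,\qquad s_0=\theta^{-m}s,\qquad w_i=(s_i,\ \theta^{-m}u,\ v/q),$$

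$$X_{i+1}=P(X_i,w_i),\qquad s_{i+1}=s_ie^{2\phi(X_i,w_i)}.$$

Then the new pair is

$$\tilde P=\alpha^mX_q,\qquad\tilde\phi=\sum_{i<q}\phi(X_i,w_i). \tag{2.16}$$

We use functions holomorphic on the product of $D$ and the unit polydisk in $w$, and continuous on its closure. At $(P,\phi)=(f_*,0)$, all the arguments $(X_i,w_i)$ lie in a compact subset of this product. Hence (2.16) is bounded and holomorphic near $(f_*,0)$.

Write $(P,\phi)=(f_*,0)+r+z$, where $z$ vanishes at $w=0$. Since $f$ does not depend on $c$, the first component of $z$ vanishes whenever $s=u=0$. The map (2.16) preserves this condition, and we restrict $z$ accordingly. We obtain a recursion $z\mapsto\mathcal F(r,z)$ with $\mathcal F(r,0)=0$.

**Step 3: the hypotheses of Lemma 2.** The derivative $L$ acts on the coefficient of $s^{k_1}u^{k_2}v^{k_3}$ as

$$\theta^{-m(k_1+k_2)}q^{-k_3}\,(\mathcal L^m\oplus\mathcal S^m). \tag{2.17}$$

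Lemma 1 gives $\|\mathcal L^{mj}\|\le C\theta^{mj}$ and $\|\mathcal S^{mj}\|\le Cq^j$. We have $\theta^m\ge q$, and $k_1+k_2\ge1$ in the first component. So $L^j$ has norm at most $Cq^{-j(d-1)}$ on a coefficient of total degree $d$. Each coefficient has norm at most $\|z\|$, so the terms with $d\ge2$ contribute $O(q^{-j})\|z\|$ altogether.

For $d=1$ we use Lemma 1 and the evenness of $m$. The $s$- and $u$-coefficients converge exponentially to their spectral projections on $E$. The $v$-coefficient converges to its projection on the constants. Thus $L^j\to\Pi$, where $\Pi z$ depends only on the terms of degree one.

At $r=0$ we have $X_i=\psi_i(X)+O(w)$ and $s_i=s_0(1+O(w))$. Hence $\mathcal F(0,z)-Lz=O(w^2)$, and $\Pi\mathcal F(0,z)=\Pi z$.

Multiplying $s$, $u$ and $v$ by constants commutes with (2.16). We first go to a level at which $r$ is small, and then shrink the unit of $w$ until $z$ is small. Lemma 2 now gives exponential convergence along one residue class of $n$ modulo $m$.

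**Step 4: uniqueness, and the other values of $n$.** A fixed germ of $\mathcal F(0,\cdot)$ is determined by its terms of degree one. Indeed, suppose two fixed germs first differ in degree $d\ge2$. Their difference in that degree is fixed by $L$, and it vanishes by Step 3.

The remaining residue classes are reached by fewer than $m$ further renormalizations. These are Lipschitz maps near $(f_*,0)$, with values in functions on a smaller neighborhood of $I\times\{0\}$. So those classes also converge exponentially to fixed germs.

One renormalization leaves the degree-one terms of the limit unchanged if $\theta\ne|\alpha|$. Two renormalizations always do. Uniqueness now proves (a) and the first two sentences of (b).

**Step 5: $\ell$ is onto.** The $s$-coefficient of $z$ obeys a linear recursion with operator

$$\theta^{-m}(\mathcal L^m\oplus\mathcal S^m)+O(\|r\|).$$

Let $\ell_n$ send the coefficient at level $n$ to its limit. The errors are summable, so $\ell_n$ tends in norm to the spectral projection on $E$. Fix $n$ so large that $\ell_n$ is onto. By the shrinking in Step 1, $\ell_n$ is continuous under uniform convergence on any complex neighborhood of $K_n$.

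Put $\Psi_i(X)=f_\infty^i(X/(\xi\alpha^n))$. By the chain rule, the $s$-coefficient at level $n$ has the form

$$\sum_{i<p^n}M_i(X)\,(P_1,Q_1)\big(\Psi_i(X)\big),$$

with holomorphic $2\times2$ matrices $M_i$ that depend only on $f_\infty$ and $H$. The matrix $M_0$ is triangular. Its diagonal entries are nonzero multiples of $(f_\infty^{p^n-1})'(\Psi_1)$ and $1/H(\Psi_0)$, so it is invertible near $K_n$.

The sets $\Psi_i(K_n)$ lie in disjoint real intervals. Given $\zeta\in\mathcal A^2$, Runge's theorem provides polynomials $(P_1,Q_1)$ that approximate $(M_0^{-1}\zeta)\circ\Psi_0^{-1}$ near $\Psi_0(K_n)$ and zero near the other sets. They can be taken real if $\zeta$ is real. The range of $\ell$ is therefore dense in the finite-dimensional space $E$. This proves (b).

**Step 6: the case $\delta>\max(|\alpha|,p)$.** Now $E$ is spanned by $(h_*,0)$. The degree-one terms of the limit are $((\kappa s+au)h_*,\ bv)$. By unique ergodicity,

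$$b=\lim_{n\to\infty}p^{-n}\sum_{i<p^n}\partial_c\ln|H(f_\infty^i(0))|=\partial_c\sigma_1.$$

Apply Lemma 2 with $r_j=0$ to $z_0=((s+u)h_*,\ v)$, in a small unit of $w$. The map (2.16) preserves two properties of this initial point: $\phi=v$, and $P$ depends only on $X$ and $s+u$ when $v=0$.

The limit is therefore of the form $(U,v)$, with $U(X,s,u,0)=\Phi_{s+u}(X)$. By Step 4 it is invariant under a single renormalization, which gives (2.13). The germ $(U(X,\kappa s,au,bv),\ bv)$ is also fixed and has the required degree-one terms. Step 4 then gives (2.12).

The linearization at (2.14) is triangular with respect to the order in $s$. Its diagonal blocks are (2.10) with $\beta^2=\delta$, so only $p$ can be a relevant CE. The $v$-derivative of (2.12), with $b=1$, is an eigenvector for $p$. ∎

The factor $\sqrt\delta$ can be read off from periodic orbits of the original map.

**Corollary.** *In case (c), suppose $b\ne0$. Let $u$ and $\eta\ne0$ be small and real. Suppose that $\Phi_{au+\kappa\eta^2}$ has a real cycle of period $l$ and multiplier $\lambda\ne1$ in the domain of convergence.*

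*Then for large $n$ there is $c_n=c^*+o(p^{-n})$ such that $T_{A_\infty+u\delta^{-n},\,c_n}$ has an asynchronous periodic point with*

$$Y=\eta\,\delta^{-n/2}.$$

*It returns to itself or to its mirror image after $lp^n$ steps. In the variables $(X,s)$, the multipliers of this return tend to $\lambda$ and $1$.*

*Proof.* Fix $s=\eta^2$, and let $(X_i,s_i)$ be the orbit under $T_n^{u,v}$. We must solve $X_l=X_0$ and $\sum_{i<l}\phi_n(X_i,s_i,u,v)=0$ for $(X_0,v)$.

In the limit, the second equation is $lbv=0$. The given cycle solves the limiting system, with Jacobian determinant $(\lambda-1)lb\ne0$. The solution therefore persists, with $v_n\to0$. The limiting return map is triangular, with diagonal entries $\lambda$ and $1$. ∎

### E. Equal rescaling of the two coordinates

We now decide when a critical map is attracted to a fixed map of $\mathcal N_\alpha$. Let $\hat T_n$ be $T^{p^n}$ with both coordinates rescaled by $\xi\alpha^n$.

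**Theorem 3.** *At a regular end the following hold.*

*(i) If $\alpha^2>\max(\delta,p)$, then $\hat T_n\to T_\varepsilon$ exponentially fast.*

*(ii) If $\alpha^2=\max(\delta,p)$, then $\hat T_n$ converges to a fixed map.*

*(iii) If $\alpha^2<\max(\delta,p)$, then $\hat T_n$ has no subsequence that is bounded in $C^3$ near $I\times\{0\}$, unless $(P_1,Q_1)$ lies in the proper subspace $\ker\ell$. This case occurs for all the patterns $W_k$ with $k$ large.*

*At an interior point, for every $W$, $\hat T_n$ converges exponentially fast to $\big(f_*(\sqrt{X^2+\kappa Y^2}),\,0\big)$ for some constant $\kappa$.*

*Proof.* The components of $\hat T_n$ are those of $T_n^{0,0}$ with $s$ replaced by $\xi^{-2}(\theta/\alpha^2)^ns$. Since $\alpha^2>|\alpha|$, the three cases are $\alpha^2>\theta$, $\alpha^2=\theta$ and $\alpha^2<\theta$.

The first two follow from Theorem 2(a). In the third, the $s$-coefficient grows like $(\theta/\alpha^2)^n$ whenever $\ell(T)\ne0$. Theorem 1(b) gives $p>\alpha^2$ for $W_k$ with $k$ large.

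At an interior point, choose $\eta>0$ with $\int\ln(|H_{n_0}|+\eta)\,d\mu_{n_0}<0$. The $q^j$ images of $D$ in Step 1 shrink uniformly, and they contain the $q^j$ pieces of $K_{n_0}$, which have equal measure. Hence $\sup_D|H_{n_0+jm}|\le e^{-Cq^j}$ for large $j$, with $C>0$.

Repeat Step 2 with the pair $(P,Q)$, without parameters, with $\alpha^2$ in place of $\theta$, and with $r=(f_n-f_*,H_n)$. By the proof of Theorem 1, $L^j$ annihilates the second component of $z$. It sends the first component $\chi h$ to

$$\alpha^{2mj}\chi(X)\,h(\alpha^{-mj}X,\alpha^{-2mj}s).$$

This converges exponentially in operator norm to $s\chi(X)\partial_sh(0,0)$. The nonlinear terms are $O(s^2)$, so Lemma 2 applies.

The maps $(f_*(\sqrt{X^2+\kappa s}),0)$ are fixed by $\mathcal N_\alpha$ and realize every small value of $\Pi z$. The limit is therefore one of them, and the other residue classes have the same limit. ∎

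The interior limit is of the type found by Collet, Eckmann and Koch [10]. Comparing it with (2.14), we see that under the hypothesis of Theorem 2(c) the natural scaling factor of $Y$ changes from $|\alpha|$ inside a segment to $\sqrt\delta$ at a regular end.

**TABLE II.** Published values of $\alpha$ and $\delta$ [2,9], and the resulting scaling factor of $Y$ at a regular end.

| $W$ | $p$ | $\alpha$ | $\delta$ | $\sqrt\delta$ |
|---|---|---|---|---|
| $R$ | 2 | $-2.5029$ | $4.6692$ | $2.1608$ |
| $RL$ | 3 | $-9.2773$ | $55.247$ | $7.4328$ |
| $RL^2$ | 4 | $-38.819$ | $981.59$ | $31.330$ |

The values in Table II satisfy $\alpha^2>\delta>\max(|\alpha|,p^2)$. So Theorem 2(c) and Theorem 3(i) apply to these three sequences. In particular, no additional relevant CE could have appeared in the examples computed in Ref. [9].

## III. LINEAR AND DISSIPATIVE COUPLINGS

We now show that regular ends occur in the standard models for every pattern, and that $\kappa$ is typically nonzero within these models. Take $f(x)=1-Ax^2$ with $A=A_\infty$, and combine the two couplings studied in Ref. [9]:

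$$g(x,y)=\frac c2(y-x)+\frac d2[f(y)-f(x)]. \tag{3.1}$$

Then

$$P=1-AX^2-AY^2,\qquad Q=H=-2A(1-d)X-c. \tag{3.2}$$

### A. Linearly coupled maps

Let $d=0$. The synchronous exponent $\sigma_0=\int\ln|f'|\,d\mu$ equals $p^{-n}\int\ln|f_n'|\,d\mu_n$ for all $n$. Hence $\sigma_0\le0$.

Using the invariance of $\mu$ and the identity $2A[1-f(x)]=\frac12f'(x)^2$, we find

$$\sigma_1(-2A)=\int\ln[2A(1-x)]\,d\mu=2\sigma_0-\ln2<0. \tag{3.3}$$

For $c<-2A$, the function $H$ is positive on $I$. As $c$ decreases from $-2A$, the exponent $\sigma_1$ increases continuously and strictly from the value (3.3) to $+\infty$. It therefore has exactly one zero $c_l<-2A$.

Thus, for every $W$, the point $(A_\infty,c_l)$ is a regular end with

$$\varepsilon=1,\qquad b=-\int H^{-1}d\mu\ne0,$$

and all points with $c_l<c\le-2A$ are interior points. For $p=3$ and $4$, this is the left end of the leftmost segment found numerically in Ref. [9], at $c_l=-3.5903$ and $-3.8881$.

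### B. Linear and dissipative couplings together

For $-1<\omega<1$, put

$$\Lambda(\omega)=\exp\Big[-\int\ln(1-\omega x)\,d\mu\Big],\qquad c=-\Lambda,\qquad d=1-\frac{\omega\Lambda}{2A}. \tag{3.4}$$

Then $H=\Lambda(1-\omega X)$. So (3.4) is an analytic arc of regular ends, which passes through the end of Sec. III A at $\omega=-2A/c_l$.

Assume $\delta>\max(|\alpha|,p)$. We claim that $\kappa\ne0$ on this arc, except possibly at isolated points.

The estimates in Step 1 hold uniformly for complex $\omega$ in compact subsets of the unit disk, because $H$ has no zero near $I$ and $\int\ln H\,d\mu=0$. The linear recursion in Step 5 then converges uniformly. Hence $\kappa(\omega)$ is holomorphic.

At $\omega=0$ the coordinate $Y$ is conserved, and

$$P_1=-A=-A(f-xf')-A^2\,\partial_Af.$$

The first term on the right is an infinitesimal dilation and does not contribute to $\kappa$. Therefore $\kappa(0)=-A^2a$. This is nonzero by the transversality in (F3), which proves the claim.

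Adding the cubic coupling $(y-x)^3/8$ at $\omega=0$ gives an explicit instance of Theorem 3(iii):

$$T(X,Y)=\big(1-A_\infty(X^2+Y^2),\ Y-Y^3\big). \tag{3.5}$$

Its reduced renormalizations converge to the fixed point with $G^*=\frac12(f_*'-1)$. But the coefficient of $Y^3$ in $\hat T_n$ is $-\xi^{-2}(p/\alpha^2)^n$, which diverges for $W_k$ with $k$ large.

## IV. EXTENSION TO MANY COUPLED MAPS

For global coupling, the reduced operator is independent of the number $N$ of maps [9]. The full operator is not, because quadratic terms are allowed in the asynchronous equations when $N\ge3$.

### A. Coupling eigenvalues

Let $T$ be an analytic map of $N\ge3$ variables that commutes with all permutations. Put

$$X=\frac1N\sum_jx_j,\qquad Y_j=x_j-X,\qquad|Y|^2=\frac1N\sum_jY_j^2.$$

By symmetry,

$$\begin{aligned}X'&=f(X)+P_1(X)|Y|^2+O(Y^3),\\ Y_j'&=H(X)Y_j+J(X)(Y_j^2-|Y|^2)+O(Y^3),\end{aligned} \tag{4.1}$$

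with $H=f'-NG$. Regular ends and the sign $\varepsilon$ are defined as before. We consider $\varepsilon=1$, which covers all regular ends for even $p$.

At $T_+(X,Y)=(f_*(X),Y)$, the linearization of $\mathcal N_\beta$ acts on the terms of degree $k$ in $Y$ as

$$\beta^{-k}\mathcal L\quad\text{in }X',\qquad\beta^{1-k}\mathcal S\quad\text{in }Y'. \tag{4.2}$$

Products of $\sum Y_j^2$ and $\sum Y_j^3$ give nonzero invariant polynomials of every degree $k\ge2$. Their gradients give equivariant maps of every degree $k\ge1$. By Lemma 1, the relevant CE's of $\mathcal N_\alpha$ are exactly the numbers

$$p\,\alpha^{-k}\ (k\ge0),\qquad\delta\,\alpha^{-k}\ (k\ge2) \tag{4.3}$$

of modulus greater than one.

The odd powers are absent for $N=2$. So there are more relevant CE's for $N\ge3$ than for $N=2$ whenever $p>|\alpha|$. This includes all $W_k$ with $k$ large.

### B. Convergence for global coupling

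**Theorem 4.** *Let $N\ge3$ and $\theta=\max(\delta,|\alpha|,p^2)$. At a regular end with $\varepsilon=1$, the maps $B_nT^{p^n}B_n^{-1}$ converge as in Theorem 2(a). If $\delta>\max(|\alpha|,p^2)$, the limit is*

$$(X,Y)\mapsto\big(\Phi_{\kappa|Y|^2}(X),\ Y\big). \tag{4.4}$$

*With equal rescaling, the maps converge to $T_+$ if $\alpha^2>\max(\delta,p^2)$. If $\alpha^2<\max(\delta,p^2)$, they diverge for all $(P_1,J)$ outside a proper subspace.*

*Proof.* Step 1 involves only $f$ and $H$, and is unchanged. Take

$$r=(f_n-f_*,\ H_n-1),\qquad z=(X'-f_n,\ Y'-H_nY),$$

on the product of $D$ and the complex unit ball in $Y$. Both components of $z$ are $O(Y^2)$, so $z$ can be made small by changing the unit of $Y$.

By (4.2) and Lemma 1, $L^j$ converges exponentially on the quadratic terms. On the homogeneous terms of degree $k\ge3$ it has norm at most $C\theta^{-mj(k-2)/2}$. Also $\mathcal F(0,z)-Lz=O(Y^3)$. Lemma 2 and the argument of Step 4 give convergence, and show that the limit is determined by its quadratic terms.

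If $\delta>\max(|\alpha|,p^2)$, these terms are $(\kappa|Y|^2h_*,0)$. They agree with those of the fixed map (4.4), which is therefore the limit.

Step 5 applies to the pair $(P_1,J)$, with $M_0$ now diagonal and invertible. Passing to equal rescaling multiplies the coefficient $P_1$ at level $n$ by a constant times $(\theta/\alpha^2)^n$, and the coefficient $J$ by a constant times $(\sqrt\theta/\alpha)^n$. The last assertions follow as in Theorem 3. ∎

The map (4.4) commutes with the whole orthogonal group $O(N-1)$ acting on $Y$, although the original system need only have permutation symmetry.

## V. SUMMARY

We have determined the relevant CE's of the full period $p$-tupling operator at five fixed maps lying over the reduced fixed points of Ref. [9]. At the two that govern regular ends, the CE $p$ is accompanied by those numbers $p/\alpha^{2k}$ and $\delta/\alpha^{2k}$ that exceed one. There are arbitrarily many of them for the patterns $(RLR)^kR$. Equal rescaling of the two coordinates gives convergence at all regular ends exactly when $\alpha^2\ge\max(\delta,p)$.

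Rescaling the asynchronous coordinate by $\max(\delta,|\alpha|,p)^{1/2}$ gives convergence for every pattern and every regular end. When $\delta$ exceeds the other two numbers, the asynchronous amplitude scales with $\sqrt\delta$, and the fixed map is $(\Phi_{\kappa Y^2}(X),\pm Y)$. For $N\ge3$ globally coupled maps and $\varepsilon=1$, the analogous convergence holds with $p^2$ in place of $p$.

We have not proved that $\delta>\max(|\alpha|,p^2)$ for every pattern. Inequalities of this kind enter only in identifying the limit as (2.14) or (4.4), and in the consequences drawn from that form. Ends at which $H$ vanishes on the Cantor attractor, and nonglobal couplings, are not treated here.
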